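\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\NN{\mathcal N}
\def\a{\mathbf a}
\def\bb{\mathbf b}
\def\C{\mathbb C}
\def\D{\mathbf D}
\def\E{\mathbf E}
\def\Z{\mathbb Z}
\def\Tr{\operatorname{Tr}}
\renewcommand\phi{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rk}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Necessity of the Tensor Freeness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

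\begin{abstract}
Let $\D=(a_{1;i}\otimes\cdots\otimes a_{K;i}:i\in I)$ be a collection of elementary tensors that is $*$-free with respect to a tensor product of faithful traces. Collins and Gaudreau Lamarre asked whether this freeness must be inherited from one factor, in the sense of their tensor freeness conditions. We prove the following.
\begin{enumerate}[(A)]
\item The answer is yes, for every $K$, if each collection $(a_{k;i}:i\in I)$ is $*$-free. This settles the case missing from their main theorem.
\item No freeness assumption on the factors is needed if the variables in $\D$ have small atoms. For unitary variables, it suffices that $\sum_i(1-m_i)>1$, where $m_i$ is the largest atom of the $i$-th variable. In particular, it suffices that one variable in $\D$ be a Haar unitary, the others being arbitrary.
\item The inequality in (B) cannot be relaxed, and so the answer is no in general.
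\end{enumerate}
We also show that the regular character of a non-abelian free group is non-factorizable, which answers a question of Dudko and Jiang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating observations}

If $u_1,\ldots,u_n$ are $*$-free Haar unitaries and $v_1,\ldots,v_n$ are any unitaries, then $u_1\otimes v_1,\ldots,u_n\otimes v_n$ are again $*$-free Haar unitaries. Collins and Gaudreau Lamarre \cite{CG} isolated the mechanism behind this fact, and asked whether it is the only way in which elementary tensors can be free. Their sufficient conditions were later used for random matrices in \cite{CGM}, and the dependence that replaces freeness when these conditions fail is studied in \cite{LOY,NP}. As far as we know, the best results on necessity are still those of \cite{CG}.

\subsection{Main Problem}

Let $K\geq2$, let $(\A_1,\phi_1),\ldots,(\A_K,\phi_K)$ be $*$-probability spaces, and let $(\A,\phi)$ be their tensor product. Given collections $\a_k=(a_{k;i}:i\in I)\subset\A_k$, we write
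$$D_i=a_{1;i}\otimes\cdots\otimes a_{K;i},\qquad \D=(D_i:i\in I).$$
A variable is {\bf deterministic} if it is a scalar multiple of the unit (possibly zero), and a {\bf $*$-word} is a monomial with coefficient one in some indeterminates and their adjoints. Throughout the paper, we assume that
\begin{center}
\textit{every $\phi_k$ is a faithful trace, $|I|\geq2$, and no $D_i$ is deterministic.}
\end{center}

\begin{definition}[\cite{CG}, Definition 1.4]\label{def:TFC}
The {\bf tensor freeness conditions} (TFC) hold, with $\a_k$ as a {\bf dominating collection}, if $\a_k$ is $*$-free and, for all $i\in I$ and all $*$-words $M$ in one variable,
\begin{enumerate}
\item $\phi(M(D_i))=0$ implies $\phi_k(M(a_{k;i}))=0$; and
\item $\phi(M(D_i))\neq0$ implies that $M(a_{l;i})$ is deterministic for all $l\neq k$.
\end{enumerate}
\end{definition}

The TFC imply that $\D$ is $*$-free \cite[Proposition 1.5]{CG}. We study the converse.

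\begin{problem}[\cite{CG}, Questions 3.4 and 6.1]\label{prob}
If $\D$ is $*$-free, do the TFC hold?
\end{problem}

\subsection{$*$-Free Families}

Call $\D$ {\bf group-like} if $M(D_i)$ is deterministic whenever $\phi(M(D_i))\neq0$, for all $i\in I$ and all $*$-words $M$. Parts (2) and (3) of the main theorem of \cite{CG} combine into the following statement.

\begin{theorem}[\cite{CG}, Theorem 1.8]\label{thm:CG}
If $\a_1,\ldots,\a_K$ and $\D$ are $*$-free and $\D$ is not group-like, then the TFC hold.
\end{theorem}

The group-like case is the ``missing case'' of \cite[Section 6]{CG}, where it is settled for $K=2$ and left open for $K\geq3$. Our first result completes the characterization (Section \ref{sec:missing}).

\begin{theorem}\label{thm:A}
Suppose that $\a_1,\ldots,\a_K$ are $*$-free. Then $\D$ is $*$-free if and only if the TFC hold.
\end{theorem}

In particular, the pair in \cite[Question 6.3]{CG} is not $*$-free for any $K$.

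\subsection{Arbitrary Families}

Our main result assumes nothing about the joint distributions of the collections $\a_k$. Its hypothesis concerns only the individual variables $D_i$.

\begin{definition}\label{def:adm}
An index $i\in I$ is {\bf admissible} if
\begin{enumerate}
\item $D_i$ is a scalar multiple of a unitary; or
\item all the $(\A_k,\phi_k)$ are von Neumann algebras with normal traces, and $D_i$ has trivial kernel.
\end{enumerate}
We let $J$ be the set of admissible indices. For a tracial von Neumann algebra $(R,\phi)$, put
$$m(R)=\sup\big\{\phi(z)/n^2: z\text{ is a central projection with }zR\cong M_n(\C)\big\},$$
where $\sup\varnothing=0$. For $i\in J$, the variable $D_i$ generates a tracial von Neumann algebra $W^*(D_i)$ in the GNS representation, and we set
$$m_i=m\big(W^*(D_i)\big),\qquad\Delta=\sum_{i\in J}(1-m_i).$$
\end{definition}

If $D_i$ is normal, then $m_i$ is the largest mass of an atom of its spectral measure. The same quantities govern the finite-dimensional summands of free products in the work of Dykema \cite{Dyk}. We prove the following in Section \ref{sec:main}.

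\begin{theorem}\label{thm:B}
Suppose that $\Delta>1$, or that $\Delta\geq1$ and $J\neq I$. Then $\D$ is $*$-free if and only if the TFC hold.
\end{theorem}

Since $m_i<1$ for every $i\in J$, the hypothesis holds as soon as one $m_i$ vanishes.

\begin{corollary}
Suppose that some $D_i$ is a Haar unitary or, in the von Neumann setting, that some $D_i$ has trivial kernel and generates a diffuse algebra (for instance, $D_i$ is semicircular or circular). Then $\D$ is $*$-free if and only if the TFC hold. In particular, a tensor product of collections of unitaries is a $*$-free Haar unitary collection if and only if one of its factors is.
\end{corollary}

Both thresholds in Theorem \ref{thm:B} are sharp. In particular, Problem \ref{prob} has a negative answer in general (Section \ref{sec:examples}).

\begin{proposition}\label{prop:sharp}
Let $n\geq2$. For each of the following, there is an example in tracial von Neumann algebras, with $K=|I|=2$, in which $\D$ is $*$-free and the TFC fail.
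\begin{enumerate}
\item All variables are unitary, $\Delta=1$, and neither $\a_1$ nor $\a_2$ is $*$-free.
\item All variables are unitary, and $\Delta$ is any prescribed number in $(1-1/n,1)$.
\item $J\neq I$, $\Delta=1-1/n$, and each of $\a_1,\a_2$ contains a projection other than $0$ and $1$.
\end{enumerate}
\end{proposition}

\subsection{Traces on Groups}

A {\bf trace} on a group $\Gamma$ is a positive definite, conjugation invariant function with value $1$ at $e$. The regular trace is $\tau_e=\mathbf 1_{\{e\}}$. The group-like case of both theorems rests on the following result (Section \ref{sec:groups}).

\begin{proposition}\label{prop:groups}
Let $\Gamma$ be a free product of at least two nontrivial cyclic groups, other than $\Z/2*\Z/2$. If $t_1,\ldots,t_K$ are traces on $\Gamma$ whose pointwise product is $\tau_e$, then $t_k=\tau_e$ for some $k$.
\end{proposition}

In the terminology of Dudko and Jiang, $\Gamma$ has non-factorizable regular character. They asked whether this holds for non-abelian free groups \cite[Question 3.21]{DJ}. Their paper contains a proof, due to H.~Li, for the traces on the free group of rank two that come from fixed-point sets of measure-preserving actions. When the $t_k$ are indicators of normal subgroups, the proposition is essentially \cite[Proposition 1.6]{CG}.

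\subsection{Organization}
Section \ref{sec:background} sets up notation and gives a criterion for the TFC. Sections \ref{sec:groups}--\ref{sec:examples} contain the proofs of Proposition \ref{prop:groups}, Theorem \ref{thm:A}, Theorem \ref{thm:B} and Proposition \ref{prop:sharp}, in this order. Section \ref{sec:discussion} describes what remains open. Two technical lemmas are proved in Appendix \ref{app}.

\section{Background in Free Probability}\label{sec:background}

We refer to \cite{NS} for the basic notions.

\subsection{$*$-Probability Spaces}

Let $(\B,\psi)$ be a $*$-probability space with a faithful trace. We write $b^\circ=b-\psi(b)$, and $L^2(\B)$ for the completion of $\B$ under $\ip bc=\psi(c^*b)$. For $p\in\{2,4,8\}$, let $\|b\|_p=\psi((b^*b)^{p/2})^{1/p}$. These quantities are unchanged by taking adjoints and by multiplying by unitaries, and (Lemma \ref{lem:holder})
\begin{equation}\label{eq:holder}
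\|bc\|_2\leq\|b\|_4\|c\|_4,\qquad\|bc\|_4\leq\|b\|_8\|c\|_8.
\end{equation}
Left and right multiplication by a unitary $u$ define unitary operators $L_u$ and $R_u$ on $L^2(\B)$. We denote the operator $\zeta\mapsto\ip\zeta\xi\xi$ by $\rk\xi$.

Two elementary facts are used without further mention. First, if $b^*b=c$ is a positive scalar, then $b$ is a multiple of a unitary, because $\|bb^*-c\|_2=\|b^*b-c\|_2$. Second, if a nonzero elementary tensor is deterministic, then so is each of its factors.

Every random element in this paper takes finitely many values, and $\E$ denotes its classical expectation. A random unitary $u$ is {\bf symmetric} if $u^*$ has the same law as $u$.

\subsection{Free Products}\label{sec:fock}

Let $(\NN,\phi)$ be a $*$-probability space with a faithful trace, generated by $*$-free unital $*$-subalgebras $\NN_i$, $i\in I$. A {\bf reduced word} of length $r\geq1$ is a product $w=w_1\cdots w_r$ of centered letters $w_s\in\NN_{i(s)}$ with $i(s)\neq i(s+1)$. Reduced words are centered and, together with $1$, they span $\NN$. Two reduced words with different index sequences are orthogonal, and $\ip w{w'}=\prod_s\ip{w_s}{w'_s}$ if the sequences agree. In particular, $\NN$ is the algebraic free product of the $\NN_i$.

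Put $H=L^2(\NN)$ and $H^\circ=H\ominus\C1$. The number operator $N$ multiplies a reduced word by its length, and $N1=0$. Let $\Pi_i$ (respectively $\Pi_i'$) be the projection onto the closed span of the reduced words whose first (respectively last) letter is in $\NN_i$. Then
\begin{equation}\label{eq:partition}
\sum_{i\in I}\Pi_i=\sum_{i\in I}\Pi_i'=1-\rk1.
\end{equation}

Let $(e_i)$ be the standard basis of $\ell^2(I)$, and make $\NN\otimes\NN\otimes\ell^2(I)$ a bimodule by $a(\xi\otimes\xi'\otimes e_i)b=a\xi\otimes\xi'b\otimes e_i$. There is a unique derivation $\delta$ from $\NN$ to this bimodule such that
$$\delta(y)=(y\otimes1-1\otimes y)\otimes e_i,\qquad y\in\NN_i.$$
Up to sign, its components are Voiculescu's liberation derivations \cite{Voi}; see also \cite{Pet}. For a reduced word,
$$\delta(w)=\sum_{s=0}^rw_1\cdots w_s\otimes w_{s+1}\cdots w_r\otimes(e_{i(s)}-e_{i(s+1)}),$$
where $e_{i(0)}=e_{i(r+1)}=0$. Since $\sum_s\|e_{i(s)}-e_{i(s+1)}\|^2=2r$, the orthogonality relations above give the well-known identity
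\begin{equation}\label{eq:dirichlet}
\ip{\delta(y)}{\delta(z)}=2\ip{Ny}z,\qquad y,z\in\NN.
\end{equation}

\subsection{A Criterion for the TFC}

For a fixed $k$, let $(\B,\psi)=\bigotimes_{l\neq k}(\A_l,\phi_l)$ and $\bb=(b_i:i\in I)$, where $b_i=\bigotimes_{l\neq k}a_{l;i}$. After reordering the factors, $D_i=a_{k;i}\otimes b_i$.

\begin{lemma}\label{lem:criterion}
Suppose that $\D$ is $*$-free and that, for every $*$-word $w$ in the variables $(x_i:i\in I)$,
\begin{equation}\label{eq:criterion}
\phi_k(w(\a_k))\neq0\quad\Longrightarrow\quad w(\bb)\text{ is deterministic.}
\end{equation}
Then the TFC hold with $\a_k$ as a dominating collection.
\end{lemma}

\begin{proof}
Taking $w=x_i^*x_i$ shows that $b_i$ is a nonzero multiple of a unitary. Hence $w(\bb)$ is never zero, and \eqref{eq:criterion} gives conditions (1) and (2) of Definition \ref{def:TFC}.

It remains to show that $\a_k$ is $*$-free. Take indices $i(1)\neq i(2)\neq\cdots\neq i(r)$ and $*$-words $M_1,\ldots,M_r$. Put $p_s=M_s(a_{k;i(s)})$ and $q_s=M_s(b_{i(s)})$. Either $p_s$ is centered or $q_s$ is deterministic, so $(p_s\otimes q_s)^\circ=p_s^\circ\otimes q_s$. The $*$-freeness of $\D$ therefore gives
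$$\phi_k(p_1^\circ\cdots p_r^\circ)\,\psi(q_1\cdots q_r)=0.$$
Suppose that the first factor is nonzero. Expanding it, we find a set $S\subset\{1,\ldots,r\}$ such that $\phi_k(p_s)\neq0$ for all $s\in S$, and $\phi_k(\prod_{s\notin S}p_s)\neq0$. By \eqref{eq:criterion}, each $q_s$ with $s\in S$ is a nonzero scalar, and so is $\prod_{s\notin S}q_s$. Then $q_1\cdots q_r$ is a nonzero scalar, which is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:groups}}\label{sec:groups}

Two normal subgroups with trivial intersection commute. The first lemma is a quantitative version of this fact for traces. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{lemma}\label{lem:commutator}
Let $s,t$ be real-valued traces on a group $\Gamma$, and let $g,h\in\Gamma$. Let $g_1,g_2,h_1,h_2$ be independent, where $g_1,g_2$ are identically distributed random conjugates of $g$, and $h_1,h_2$ are identically distributed random conjugates of $h$. With $x=g_1^{-1}g_2$ and $y=h_1^{-1}h_2$, we have
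$$\E\,s([x,y])\,t([x,y])\geq s(g)^4\,t(h)^4.$$
\end{lemma}

\begin{proof}
Let $\ip ab_s=s(b^{-1}a)$ be the GNS inner product of $s$, and similarly for $t$. Recall that a product of positive semidefinite kernels is positive semidefinite, and that such a kernel has nonnegative mean on a pair of independent, identically distributed arguments.

Fix $x$. By conjugation invariance,
$$s([x,y])=\ip{h_1xh_1^{-1}}{h_2xh_2^{-1}}_s.$$
Both vectors have component $s(x)$ along $e$. Hence $s([x,y])-s(x)^2$ is a positive semidefinite kernel in $(h_1,h_2)$. So is $t([x,y])$, and therefore
$$\E\,s([x,y])\,t([x,y])\geq\E\,s(x)^2\,t([x,y]).$$
Now fix $y$. We have $t([x,y])=\ip{g_2yg_2^{-1}}{g_1yg_1^{-1}}_t$, so $t([x,y])-t(y)^2$ is a positive semidefinite kernel in $(g_1,g_2)$. So is $s(x)^2$, and therefore
$$\E\,s(x)^2\,t([x,y])\geq\E\,s(x)^2\cdot\E\,t(y)^2.$$
Finally, $\E\,s(x)=\|\E g_1\|_s^2\geq|\ip{\E g_1}e_s|^2=s(g)^2$. Thus $\E\,s(x)^2\geq s(g)^4$, and likewise $\E\,t(y)^2\geq t(h)^4$.
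\end{proof}

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be as in Proposition \ref{prop:groups}, and let $h\neq e$. The conjugacy class of $h$ is not covered by finitely many left cosets of centralizers of nontrivial elements. In particular, it is infinite.
\end{lemma}

\begin{proof}
A finite cover involves only finitely many free factors, so we may assume that $\Gamma$ is finitely generated. We use three standard facts about free products of cyclic groups (see \cite[Chapter 4]{MKS}). The centralizer $C(x)$ of an element $x\neq e$ is cyclic. A given cyclic subgroup has $O(R)$ elements in the ball $B_R$ of a word metric. Finally, $\Gamma$ contains a free group of rank two, so $|B_R|$ grows exponentially.

The fibers of the map $k\mapsto khk^{-1}$ on $B_R$ have at most $|C(h)\cap B_{2R}|=O(R)$ elements. Hence $h$ has exponentially many conjugates of length at most $2R+|h|$. Finitely many cosets of cyclic subgroups contain only $O(R)$ such elements.
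\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:groups}]
A product of traces is a trace, so by induction we may assume that $K=2$. The traces $s=|t_1|^2$ and $t=|t_2|^2$ are real-valued, and $st=\tau_e$. Suppose that $s(g)\neq0$ and $t(h)\neq0$ for some $g,h\neq e$.

Let $g_1,g_2$ be uniform on a set of $n$ distinct conjugates of $g$, and let $S$ be the finite set of nontrivial values of $x=g_1^{-1}g_2$. By Lemma \ref{lem:cover}, we can successively choose $n$ conjugates of $h$ that lie in distinct left cosets of $C(x')$ for every $x'\in S$. Let $h_1,h_2$ be uniform on these. Then $[x,y]=e$ only if $g_1=g_2$ or $h_1=h_2$. Lemma \ref{lem:commutator} gives $s(g)^4t(h)^4\leq2/n$, which is false for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:missing}

Suppose that $\D$ is group-like. Taking $M(x)=x^*x$ shows that every $D_i$, and hence every $a_{k;i}$, is a multiple of a unitary. Let $n_i\in\{2,3,\ldots,\infty\}$ be the least $n\geq1$ such that $D_i^n$ is deterministic. Rescaling affects neither $*$-freeness nor the TFC. We may thus assume that all $a_{k;i}$ are unitary, and that $a_{k;i}^{n_i}=1$ when $n_i<\infty$. We call $\D$ {\bf dihedral} if $|I|=2$ and both $n_i$ equal $2$.

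\begin{lemma}\label{lem:grouplike}
If $\D$ is $*$-free, group-like and not dihedral, then the TFC hold.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free product of cyclic groups of orders $n_i$. Sending the $i$-th generator to $a_{k;i}$ defines a homomorphism $\pi_k$ from $\Gamma$ to the unitary group of $\A_k$, and $t_k=\phi_k\circ\pi_k$ is a trace on $\Gamma$. The powers of $D_i$ other than $1$ are centered, so $*$-freeness gives $t_1\cdots t_K=\tau_e$. By Proposition \ref{prop:groups}, some $t_k$ equals $\tau_e$. If $\phi_k(w(\a_k))\neq0$, then $w$ represents $e$ in $\Gamma$, and so $w(\bb)=1$. Lemma \ref{lem:criterion} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\D$ is $*$-free. By Theorem \ref{thm:CG} and Lemma \ref{lem:grouplike}, only the dihedral case remains. Write $I=\{1,2\}$. The $a_{k;i}$ are self-adjoint unitaries; let $\alpha_k=\phi_k(a_{k;1})$ and $\beta_k=\phi_k(a_{k;2})$, which lie in $[-1,1]$. Since $D_1,D_2$ are free and centered, and each $\a_k$ is free, the formula for an alternating moment of length four \cite[Lecture 5]{NS} gives
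$$0=\phi(D_1D_2D_1D_2)=\prod_{k=1}^K(\alpha_k^2+\beta_k^2-\alpha_k^2\beta_k^2).$$
Hence $\alpha_k=\beta_k=0$ for some $k$. A $*$-word of even length in $D_i$ equals $1$ in every factor, and one of odd length is centered in the $k$-th factor. Thus $\a_k$ is a dominating collection.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:main}

\subsection{General Strategy of Proof}

A weak limit of elementary tensors is an elementary tensor. On the other hand, if $X$ is asymptotically free from $z$, then $XzX^*$ tends weakly to a linear combination of $z$ and $1$, and such a combination is rarely elementary. We will take for $X$ a conjugate of a fixed word in $\D$.

Asymptotically free conjugates in II$_1$ factors go back to Popa \cite{Pop}. The difficulty here is that the conjugating unitaries must themselves be elementary tensors, and the available generators need not be centered. The next proposition provides what we need.

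\begin{proposition}\label{prop:free}
Let $(\NN,\phi)$ be as in Section \ref{sec:fock}, and let $J\subset I$. For $i\in J$, let $G_i$ be a group of unitaries in $\NN_i$, and put $m_i=m(W^*(G_i))$. Let $\Delta=\sum_{i\in J}(1-m_i)$, and let $G$ be the group generated by the $G_i$. Fix $j\in I$ and a centered $v\in\NN_j$. Suppose that
\begin{enumerate}
\item $\Delta>1$; or
\item $\Delta\geq1$ and $j\notin J$.
\end{enumerate}
Then there is a net of elements $g\in G$ along which, with $V=gvg^*$,
\begin{align}
\phi(gqg^*y)&\longrightarrow\phi(q)\phi(y)&&(q\in\NN_j,\ y\in\NN),\label{eq:two}\\
\phi(VyV^*y')&\longrightarrow\phi(vv^*)\phi(y)\phi(y')&&(y,y'\in\NN).\label{eq:four}
\end{align}
\end{proposition}

If $y$ or $y'$ is deterministic, then \eqref{eq:four} follows from \eqref{eq:two}. So it suffices to prove \eqref{eq:four} for centered $y$ and $y'$. We first deduce the theorem, and then prove the proposition in Sections \ref{sec:walk}--\ref{sec:case2}.

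\subsection{Reduction to Proposition \ref{prop:free}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\D$ is $*$-free. If $\D$ is group-like, then $J=I$, and so $\Delta>1$. A dihedral collection has $\Delta=1$, so Lemma \ref{lem:grouplike} applies. From now on, $\D$ is not group-like.

\smallskip\noindent{\bf Step 1: The groups.}
Let $i\in J$. If $D_i$ is a multiple of a unitary, let $G_i$ be generated by that unitary. Otherwise, we are in the von Neumann setting and each $a_{k;i}$ has trivial kernel. The algebras are finite, so $a_{k;i}=u_{k;i}|a_{k;i}|$ with $u_{k;i}$ unitary. Let $G_i$ be generated by $\bigotimes_ku_{k;i}$ and the unitaries $\bigotimes_k|a_{k;i}|^{\mathrm it}$, $t\in\mathbb R$. These are the polar part of $D_i$ and the imaginary powers of $|D_i|$. In both cases, $G_i$ consists of elementary tensors and $W^*(G_i)=W^*(D_i)$.

Let $\NN_i\subset\A$ be the unital $*$-algebra generated by $D_i$ and, if $i\in J$, by $G_i$. The $\NN_i$ are $*$-free, since freeness passes to weak closures in the von Neumann setting. Let $\NN$ be the algebra that they generate.

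Next we choose $j\in I$ and a non-deterministic $*$-word $x=M(D_j)$ with $\phi(x)\neq0$. If $J=I$, such a word exists because $\D$ is not group-like. If $J\neq I$, we take $j\notin J$ and $x=D_j^*D_j$. In both cases, Proposition \ref{prop:free} applies to $v=x^\circ$. Put
$$\alpha=\phi(x)\neq0,\qquad\beta=\|v\|_2^2>0,\qquad X=gxg^*=\alpha+V.$$
For each $z\in\NN$, the net $XzX^*$ is bounded in $L^2$ by \eqref{eq:holder}, and so is $X^*X=gx^*xg^*$. Thus \eqref{eq:two} and \eqref{eq:four} give
\begin{equation}\label{eq:limit}
XzX^*\longrightarrow|\alpha|^2z+\beta\phi(z),\qquad X^*X\longrightarrow|\alpha|^2+\beta
\end{equation}
weakly in $L^2(\NN)$, and hence weakly in $L^2(\A)$.

\smallskip\noindent{\bf Step 2: The variable $x$ lies in one factor.}
Choose $k$ such that $x'=M(a_{k;j})$ is not deterministic. In the notation of Lemma \ref{lem:criterion}, $x=x'\otimes x''\in\A_k\otimes\B$. Viewed as Hilbert--Schmidt operators, the elementary vectors of $L^2(\A_k)\otimes L^2(\B)$ are those of rank at most one. This set is defined by the vanishing of $2\times2$ minors, so it is weakly closed. As $XxX^*$ is elementary, \eqref{eq:limit} shows that
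$$|\alpha|^2\,x'\otimes x''+\alpha\beta\,1\otimes1$$
has rank at most one. Since $x'$ and $1$ are linearly independent, $x''$ is deterministic. Each $g\in G$ is an elementary unitary, so $X\in\A_k\otimes1$. We regard $X$ as an element of $\A_k$.

\smallskip\noindent{\bf Step 3: That factor dominates.}
Let $w$ be a $*$-word, and write $z=w(\D)=a\otimes b$, with $a=w(\a_k)$ and $b=w(\bb)$. Then $XzX^*=XaX^*\otimes b$. Apply the bounded map $\phi_k\otimes\mathrm{id}:L^2(\A)\to L^2(\B)$ to the first limit in \eqref{eq:limit}. The left side becomes $\phi_k(X^*Xa)\,b$, whose limit is given by the second part of \eqref{eq:limit}. Hence
$$(|\alpha|^2+\beta)\,\phi_k(a)\,b=|\alpha|^2\phi_k(a)\,b+\beta\,\phi_k(a)\psi(b).$$
This says that $\phi_k(a)\,(b-\psi(b))=0$, which is \eqref{eq:criterion}. The TFC follow from Lemma \ref{lem:criterion}.
\end{proof}

\subsection{A Random Walk with Positive Drift}\label{sec:walk}

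Assume that $\Delta>1$. By Lemma \ref{lem:average}, there are a finite set $J_0\subset J$ and symmetric random elements $u^{(i)}\in G_i$, $i\in J_0$, such that the numbers
$$\gamma_i=1-\big\|\E\rk{u^{(i)}}\big\|\qquad\text{satisfy}\qquad\sum_{i\in J_0}\gamma_i>1.$$
Let $u_1,u_2,\ldots$ be independent, each obtained by choosing $i\in J_0$ uniformly and then sampling $u^{(i)}$. Put $g_0=1$ and $g_n=u_1\cdots u_n$. Each $g_n$ is symmetric. The following estimate uses the projections $\Pi_i$ in the spirit of Avitzour's averaging argument \cite{Avi}.

\begin{lemma}\label{lem:drift}
There are $t>0$ and $\rho\in(0,1)$ such that, for all $n$ and all centered $y\in\NN$,
$$\E\ip{e^{-tN}g_n}{g_n}\leq\rho^n,\qquad\E\ip{e^{-tN}(g_nyg_n^*)}{g_nyg_n^*}\leq\rho^n\|y\|_2^2.$$
\end{lemma}

\begin{proof}
We treat two representations of $G$ at once:
\begin{enumerate}
\item $U_g=L_g$ on $H$, with $S_i=\Pi_i$ and $c=1$;
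\item $U_g=L_gR_{g^*}$ on $H^\circ$, with $S_i=\Pi_i+\Pi_i'$ and $c=2$.
\end{enumerate}
Fix $i\in J_0$, and write $u=u^{(i)}$ and $H_i=L^2(\NN_i)$. We claim that $N-S_i$ commutes with $U_u$ and $S_i$, and that
\begin{equation}\label{eq:push}
\E\,U_u^*S_iU_u\geq c\gamma_i.
\end{equation}

In case (1), $H=H_i\otimes F$, where $F$ is the closed span of $1$ and the reduced words whose first letter is not in $\NN_i$. Here $L_u$ acts on the first factor, $N-\Pi_i$ acts on the second, and $1-\Pi_i=\rk1\otimes1$. Thus $L_u^*(1-\Pi_i)L_u=\rk{u^*}\otimes1$, and the claim follows.

In case (2), $H^\circ=(H_i\ominus\C1)\oplus(H_i\otimes F'\otimes H_i)$, where $F'$ is the closed span of the reduced words with neither end in $\NN_i$. Both summands are invariant under $U_u$, $S_i$ and $N$. On the first, $S_i=2$ and $N=1$. On the second, $U_u$ acts on the outer factors and $N-S_i$ on the middle one. Moreover, $1-\Pi_i$ and $1-\Pi_i'$ act as $\rk1$ on the first and last factor. Conjugation by $U_u$ turns these into $\rk{u^*}$ and $\rk u$, and the claim follows again.

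Since $0\leq S_i\leq2$, we have $e^{\pm tS_i}=1\pm tS_i+O(t^2)$ in norm. For small $t>0$, the claim gives
\begin{align*}
\E\,U_u^*e^{-tN}U_u&=e^{-t(N-S_i)}\,\E\,U_u^*e^{-tS_i}U_u\\
&\leq\big(1-c\gamma_it+O(t^2)\big)e^{-t(N-S_i)}\\
&\leq e^{-tN/2}\big(1-c\gamma_it+tS_i+O(t^2)\big)e^{-tN/2}.
\end{align*}
By \eqref{eq:partition}, $\sum_{i\in J_0}S_i\leq c$. Averaging over $i$, we obtain
$$\E\,U_{u_1}^*e^{-tN}U_{u_1}\leq\Big(1-\frac{ct}{|J_0|}\Big(\sum_{i\in J_0}\gamma_i-1\Big)+O(t^2)\Big)e^{-tN}.$$
For small $t$, the constant is at most some $\rho<1$ in both cases. Iterating gives $\E\,U_{g_n}^*e^{-tN}U_{g_n}\leq\rho^ne^{-tN}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $w,y\in\NN$ with $y$ centered, and put $Y_n=g_nyg_n^*$.
\begin{enumerate}
\item $\E|\ip{g_nw}\xi|^2\leq\rho^n\|w\|_4^2\|\xi\|_2^2$ for all $\xi\in H$ and all $n\geq0$.
\item $\E\ip{N^{-1}Y_n}{Y_n}\to0$, and $\E|\ip{Y_n}\xi|^2\to0$ for all $\xi\in\NN$.
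\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf (1).} Let $T_n=\E\rk{g_n}$. If $g_n'$ is an independent copy of $g_n$, then $(g_n')^*g_n$ has the law of $g_{2n}$. Since $\rk1\leq e^{-tN}$, Lemma \ref{lem:drift} gives
$$\|T_n\|^2\leq\Tr(T_n^2)=\E|\phi(g_{2n})|^2\leq\rho^{2n}.$$
In the same way,
$$\big\|\E\rk{g_nw}\big\|^2\leq\E|\ip{g_{2n}}{ww^*}|^2\leq\|T_{2n}\|\,\|ww^*\|_2^2\leq\rho^{2n}\|w\|_4^4.$$

\noindent{\bf (2).} On $H^\circ$, we have $N^{-1}\leq L^{-1}+e^{tL}e^{-tN}$ for every $L>0$. So the first limit follows from Lemma \ref{lem:drift}. The second follows from $|\ip{Y_n}\xi|^2\leq\ip{N^{-1}Y_n}{Y_n}\ip{N\xi}\xi$.
\end{proof}

\subsection{Proposition \ref{prop:free}, Case (1)}

We show that the errors in \eqref{eq:two} and \eqref{eq:four} tend to zero in mean when $g=g_n$. Any finitely many of them are then small for some value of some $g_n$, and this provides the net. For \eqref{eq:two}, the convergence follows from Lemma \ref{lem:spread}(2). The main step toward \eqref{eq:four} is the following estimate.

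\begin{lemma}\label{lem:four}
Let $Y,Y'\in\NN$ with $Y$ centered, and put $W=g_nvg_n^*$. Then
$$\limsup_{n\to\infty}\E\big|\phi(WYW^*Y')\big|\leq C\ip{N^{-1}Y}Y^{1/2},$$
where $C$ depends only on $\rho$, $v$, $\|Y'\|_4$ and $\|Y'\|_8$.
\end{lemma}

\begin{proof}
Let $\eta=\delta(N^{-1}Y)$. By \eqref{eq:dirichlet}, $\|\eta\|^2=2\ip{N^{-1}Y}Y$ and
\begin{align}
2\phi(WYW^*Y')&=2\ip Y{W^*Y'^*W}=\ip\eta{\delta(W^*Y'^*W)}\notag\\
&=\ip\eta{\delta(W^*)Y'^*W}+\ip\eta{W^*\delta(Y'^*)W}+\ip\eta{W^*Y'^*\delta(W)}.\label{eq:three}
\end{align}
Write $\eta=\sum_r\eta_r\otimes f_r$ as a finite sum, with $\eta_r\in\NN$ and $(f_r)$ orthonormal in $H\otimes\ell^2(I)$. For $\xi\in H$, put $|\xi|_\eta^2=\sum_r|\ip\xi{\eta_r}|^2$. Then
\begin{equation}\label{eq:seminorm}
|\ip\eta{\xi\otimes\xi'\otimes e_i}|\leq|\xi|_\eta\|\xi'\|_2,\qquad\E|g_sw|_\eta\leq\rho^{s/2}\|w\|_4\|\eta\|\quad(w\in\NN),
\end{equation}
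by the Cauchy--Schwarz inequality and Lemma \ref{lem:spread}(1). We estimate the three terms of \eqref{eq:three} in turn.

\smallskip\noindent{\bf First term.}
Apply the Leibniz rule to $W^*=u_1\cdots u_nv^*u_n^*\cdots u_1^*$. Each letter contributes the cut just before it and the cut just after it. The prefixes of this product are $g_s$ and $W^*g_s$, for $0\leq s\leq n$. Thus $\delta(W^*)Y'^*W$ is a signed sum of terms of the forms
$$g_s\otimes g_s^*W^*Y'^*W\otimes e_i\qquad\text{and}\qquad W^*g_s\otimes g_s^*Y'^*W\otimes e_i,$$
with two terms of each form for each $s$. By \eqref{eq:holder}, all the second factors have $L^2$-norm at most a constant $C_1$ that depends only on $v$, $\|Y'\|_4$ and $\|Y'\|_8$. Moreover, $W^*g_s=g_sw_s$, where
$$w_s=u_{s+1}\cdots u_n\,v^*\,u_n^*\cdots u_{s+1}^*$$
is independent of $g_s$ and has $\|w_s\|_4=\|v\|_4$. Conditioning on $w_s$ and using \eqref{eq:seminorm}, we get, for every $n$,
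$$\E\big|\ip\eta{\delta(W^*)Y'^*W}\big|\leq2C_1\sum_{s=0}^n\E\big(|g_s|_\eta+|g_sw_s|_\eta\big)\leq\frac{2C_1(1+\|v\|_4)}{1-\sqrt\rho}\,\|\eta\|.$$

\smallskip\noindent{\bf Second term.}
The vector $\delta(Y'^*)$ is a fixed finite sum of tensors $\zeta\otimes\zeta'\otimes e_i$ with $\zeta,\zeta'\in\NN$. Each contributes at most $|W^*\zeta|_\eta\|\zeta'\|_4\|v\|_4$. Since $\ip{W^*\zeta}{\eta_r}=\ip{g_nv^*g_n^*}{\eta_r\zeta^*}$ and $v^*$ is centered, this tends to zero in mean by Lemma \ref{lem:spread}(2).

\smallskip\noindent{\bf Third term.}
The antiunitary $\sigma(\xi\otimes\xi'\otimes e_i)=\xi'^*\otimes\xi^*\otimes e_i$ satisfies $\sigma(a\theta b)=b^*\sigma(\theta)a^*$ and $\sigma(\delta(w))=-\delta(w^*)$. The third term therefore has modulus $|\ip{\sigma(\eta)}{\delta(W^*)Y'W}|$, and it is bounded exactly like the first.
\end{proof}

To prove \eqref{eq:four}, let $y$ be centered and fix $p\geq1$. Write $g_{p+n}=h\tilde g_n$, where $h=g_p$ and $\tilde g_n$ is an independent copy of $g_n$. With $V=g_{p+n}vg_{p+n}^*$ and $W=\tilde g_nv\tilde g_n^*$, we have
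$$\phi(VyV^*y')=\phi(WYW^*Y'),\qquad Y=h^*yh,\quad Y'=h^*y'h.$$
The element $h$ takes finitely many values, and $\|Y'\|_4$ and $\|Y'\|_8$ do not depend on $h$. Lemma \ref{lem:four} thus gives
$$\limsup_{n\to\infty}\E\big|\phi(g_nvg_n^*\,y\,g_nv^*g_n^*\,y')\big|\leq C\,\E\ip{N^{-1}(h^*yh)}{h^*yh}^{1/2},$$
with $C$ independent of $p$. Since $h$ is symmetric, the right side tends to zero as $p\to\infty$ by Lemma \ref{lem:spread}(2). This completes case (1).\qed

\subsection{Proposition \ref{prop:free}, Case (2)}\label{sec:case2}

We first find a net in $G$ that tends weakly to zero in $H$. Let $T$ be the unique element of minimal norm in the closed convex hull of $\{\rk g:g\in G\}$, taken in the Hilbert--Schmidt operators on $H$. Then $T\geq0$ and $\Tr T\leq1$. By uniqueness, $T$ commutes with every $L_g$. Hence $\Tr(T\rk g)=\ip{T1}1$ for all $g\in G$, and so $\Tr(T^2)=\ip{T1}1$.

Let $i\in J$ and $\varepsilon>0$. Lemma \ref{lem:average} and the proof of \eqref{eq:push} give a random $u\in G_i$ with $\E\,L_u^*\Pi_iL_u\geq1-m_i-\varepsilon$. Since $T$ commutes with $L_u$, it follows that $\Tr(T\Pi_i)\geq(1-m_i)\Tr T$. By \eqref{eq:partition} and $\Delta\geq1$,
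$$\Tr T-\Tr(T^2)=\sum_{i\in I}\Tr(T\Pi_i)\geq\Tr T.$$
Thus $T=0$, so there are random $g\in G$ with $\|\E\rk g\|$ arbitrarily small. Consequently there is a net in $G$ along which $\phi(gp)\to0$, and hence also $\phi(g^*p)\to0$, for all $p\in\NN$.

Let $P$ and $Q$ be the unital algebras generated by the $\NN_i$ with $i\in J$ and with $i\notin J$, respectively. They are $*$-free, $G\subset P$, and $\NN_j\subset Q$. A centered $y\in\NN$ is the sum of a centered element of $P$ and finitely many products
$$p_0q_1p_1\cdots q_rp_r,\qquad r\geq1,$$
where the $q_s\in Q$ and $p_1,\ldots,p_{r-1}\in P$ are centered, and $p_0,p_r\in P$. In the corresponding expression for $Y=g^*yg$, replace $g^*p_0$ and $p_rg$ by their centerings, and call the result $\widetilde Y$. It is a sum of words that are reduced for the pair $(P,Q)$ and that begin and end in $P$. The difference $Y-\widetilde Y$ is a linear combination of a fixed number of elements of bounded $L^4$-norm, with coefficients that tend to zero.

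Define $Y'$ and $\widetilde Y'$ in the same way from a centered $y'$. For centered $q\in\NN_j$, freeness gives $\phi(q\widetilde Y)=0$ and $\phi(v\widetilde Yv^*\widetilde Y')=0$. By \eqref{eq:holder},
$$\phi(gqg^*y)=\phi(qY)\longrightarrow0,\qquad\phi(VyV^*y')=\phi(vYv^*Y')\longrightarrow0.$$
These limits imply \eqref{eq:two} and \eqref{eq:four}.\qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:examples}

The three examples below prove the three parts in order.

\begin{example}\label{ex:dihedral}
Let $\A_1=\A_2=M_2(L^\infty(\mathbb T))$. Let $\mathrm{tr}$ be the normalized trace on $M_2(\C)$, and let $dz$ be the Haar probability measure on the unit circle $\mathbb T$. Put
$$s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix},\qquad\phi_k(f)=\int_{\mathbb T}\mathrm{tr}(f(z))\,(1+\operatorname{Re}z^k)\,dz.$$
The $\phi_k$ are faithful normal traces. Take $\a_1=\a_2=(s,t)$, a pair of self-adjoint unitaries. Words of odd length in $s,t$ are off-diagonal, and hence centered. For $r\neq0$, the value $\phi_k((st)^r)$ is $1/2$ if $|r|=k$, and $0$ otherwise. So neither $\a_1$ nor $\a_2$ is $*$-free. However, every nonempty alternating word is centered for at least one of the two traces, so $\D$ is $*$-free. Here $m_1=m_2=1/2$ and $\Delta=1$.
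\end{example}

The other two examples share a setup. Let $(R,\tau)$ be the tracial von Neumann algebra generated by a $*$-free pair $(u,p)$. Here $u$ is a unitary that is uniformly distributed on the $n$-th roots of unity, and $p$ is a projection of trace $\beta\in(0,1/n)$. For each root $\lambda$, let $z_\lambda$ be the intersection of $1-p$ with the spectral projection of $u$ at $\lambda$. Then $\tau(z_\lambda)\geq1/n-\beta>0$. Also $uz_\lambda=z_\lambda u=\lambda z_\lambda$ and $pz_\lambda=z_\lambda p=0$, so $z_\lambda$ is central. Hence
$$\chi_\lambda(y)=\tau(yz_\lambda)/\tau(z_\lambda)$$
is a normal multiplicative state with $\chi_\lambda(u)=\lambda$ and $\chi_\lambda(p)=0$, and it is dominated by a multiple of $\tau$. Below, $\varepsilon>0$ is small enough that $\phi_1$ is a faithful tracial state on $\A_1=R$.

\begin{example}
Fix a root $\lambda\neq1$ and put $v=1-2p$. Let $\phi_1=\tau+\varepsilon(\chi_1-\chi_\lambda)$ and $\a_1=(u,v)$. Let $(\A_2,\phi_2)=(R,\tau)$ and $\a_2=(u,1)$. Consider a $*$-word $w$ whose first variable has total exponent $d$.

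If $n$ divides $d$, then $w(\a_2)=1$, and $\phi_1$ agrees with $\tau$ on $w(u,v)$. Otherwise, $\phi_2(w(\a_2))=0$. In this case also $\tau(w(u,v))=0$, because multiplying $u$ by an $n$-th root of unity preserves the joint distribution. So $\D$ is distributed as $(u,v)$ under $\tau$. It is therefore $*$-free, and $\Delta=1-1/n+\beta$.

The collection $\a_1$ does not dominate, since $\phi(D_1)=0$ and $\phi_1(u)=\varepsilon(1-\lambda)\neq0$. Neither does $\a_2$, since $\phi(D_2)=1-2\beta\neq0$ and $v$ is not deterministic.
\end{example}

\begin{example}
Let $\chi$ be the average of the $\chi_\lambda$. Put $\phi_1=(\tau-\varepsilon\chi)/(1-\varepsilon)$ and $\a_1=(u,p)$. Let $\A_2=\C^2$ and $\a_2=(1,q)$, where $q$ is a projection with $\phi_2(q)=1-\varepsilon$.

The traces $\chi$, $\tau$ and $\phi_1$ agree on powers of $u$. If a $*$-word $w$ involves the second variable, then $\chi(w(u,p))=0$ and $w(\a_2)=q$, so $\phi(w(\D))=\tau(w(u,p))$. Thus $\D$ is distributed as $(u,p)$ under $\tau$, and it is $*$-free. We have $J=\{1\}$ and $\Delta=1-1/n$. Condition (2) of the TFC fails for both values of $k$, because $\phi(p\otimes q)\neq0$ and neither $p$ nor $q$ is deterministic.
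\end{example}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:A} is a complete answer to Problem \ref{prob} for $*$-free factors. For arbitrary factors, Theorem \ref{thm:B} and Proposition \ref{prop:sharp} identify the best possible condition on $\Delta$. They do not classify the $*$-free collections that violate this condition, and variables with a kernel contribute nothing to $\Delta$. In all three examples of Section \ref{sec:examples}, the von Neumann algebra generated by $\D$ has a nontrivial center. This suggests the following question, which we have not been able to settle.

\begin{question}
Suppose that $\D$ is bounded and $*$-free, and that it generates a factor. Do the TFC hold?
\end{question}

Two cases are not covered by our proof. The first is $J=I$ and $\Delta=1$, where the drift in Lemma \ref{lem:drift} is lost. The second is the case in which the algebra is a factor only because of variables with a kernel, as happens for a large collection of free projections. There, words in $\D$ supply too few elementary unitaries for Proposition \ref{prop:free}.

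\appendix
\section{Technical Results}\label{app}

\begin{lemma}\label{lem:holder}
The inequalities \eqref{eq:holder} hold in every tracial $*$-probability space $(\B,\psi)$.
\end{lemma}

\begin{proof}
Put $p=b^*b$ and $q=cc^*$. By the Cauchy--Schwarz inequality, $\|bc\|_2^2=\psi(pq)\leq\|p\|_2\|q\|_2=\|b\|_4^2\|c\|_4^2$. Similarly,
$$\|bc\|_4^4=\ip{pq}{qp}\leq\|pq\|_2^2=\psi(p^2q^2)\leq\|p^2\|_2\|q^2\|_2=\|b\|_8^4\|c\|_8^4.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:average}
Let $G$ be a group of unitaries in a $*$-probability space with a faithful trace $\phi$, and let $R=W^*(G)$. For every $\varepsilon>0$, there is a symmetric random $u\in G$ such that $\big\|\E\rk u\big\|\leq m(R)+\varepsilon$.
\end{lemma}

\begin{proof}
All the operators $\rk u$ are supported on the closed span of $G$, which is $L^2(R)$. Let $T$ be the element of minimal Hilbert--Schmidt norm in their closed convex hull. By uniqueness, $T$ commutes with $L_u$ and $R_u$ for all $u\in G$. By the commutation theorem, $T$ belongs to the center of $R$.

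The operator $T$ is positive and compact. If $T\neq0$, the eigenspace for $\|T\|$ is finite-dimensional and is the range of a central projection. It therefore contains $zL^2(R)$ for some central projection $z$ with $zR\cong M_n(\C)$. Then $\Tr(zT)=n^2\|T\|$. On the other hand, $\Tr(z\rk u)=\phi(z)$ for all $u\in G$, and $z$ has finite rank, so $\Tr(zT)=\phi(z)$. Hence $\|T\|\leq m(R)$.

Approximating $T$ by a finite convex combination gives a random $u$ with the required bound. The operators $\E\rk u$ and $\E\rk{u^*}$ are conjugate under the antiunitary $\xi\mapsto\xi^*$, so they have the same norm. Replacing $u$ by $u^*$ with probability $1/2$ thus makes $u$ symmetric and preserves the bound.
\end{proof}

\end{document}
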